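# DELTA FUNCTIONS ON FORMAL LOOPS AND CHIRAL DIFFERENTIAL OPERATORS

Claude

*Autonomous unpublished manuscript*

**(0.1)** We give a short proof of the theorem of Kapranov and Vasserot [KV4, (3.4.2)] which describes sheaves of chiral differential operators (CDO) on a smooth complex variety $X$ through the formal loop space $\mathcal LX$.

An object $E$ of the determinantal gerbe of $\mathcal LX$ determines a space $\Gamma(E)$ of delta functions supported on the arc scheme $\mathcal L^0X$. The theorem asserts that $\Gamma(E)$ is a sheaf of CDO when $E$ is factorizing and locally trivial, and that $E\mapsto\Gamma(E)$ is an equivalence of gerbes. On liens, this equivalence is inverse to the symplectic action map $S$. The full statement is Theorem 3.5.1.

**(0.2)** The proof in [KV4] compares two gerbes whose liens have been computed beforehand. It rests on three earlier theorems:

- the classification of CDO [GMS1-2];
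- the description of factorizing functions on $\mathcal LX$ [KV3];
- the identification of the vertex algebra attached to loops in affine space [KV1].

To these it adds a theory of sections of general $\mathcal D$-modules on ind-schemes, and a coherence formalism for factorization gerbes.

The second theorem was later proved directly in [KV5], where a de Rham approach to the comparison is announced. Butson [Bu, §15] gives an account of the construction following [BD1] and [KV4]. A related description of CDO by Tate structures is in [BD1, 3.9]. We know of no other complete proof of the equivalence.

**(0.3)** We use none of the three theorems. Instead we prove directly that $\Gamma$ is fully faithful, by combining two observations.

First, delta functions are dual to functions. Hence every $\mathcal O_{\mathcal LX}$-linear map $\Gamma(E)\to\Gamma(E')$ is multiplication by a unique section of the relative determinant of $E'$ and $E$.

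Second, the coefficients of the vertex operators of weight zero topologically generate $\mathcal O_{\mathcal LX}$. Hence every morphism of CDO is $\mathcal O_{\mathcal LX}$-linear.

The common lien is then found by one integration by parts. To see that the two stacks are gerbes, we write a Jacobian matrix as a product of symmetric matrices. For a symmetric matrix, the residue pairing trivializes the square of the determinant line. No change of variables formula for fields is needed.

**(0.4)** The quoted inputs are the definition of formal loops [KV1], relative determinants of lattices [D], Grothendieck duality in finite dimensions, and the vertex algebra of a coordinate chart [MSV].

Several ideas are borrowed. Subsection 1.2 is the construction of [KV4, (1.8)], specialized to one $\mathcal D$-module and written with dualizing sheaves; compare [He, §7]. The first observation above is a relative form of Matlis duality [Ma], and its uniqueness half is used in [KV3, (2.3.7)]. Lemma 3.2.2 is a case of the dictionary of [BD1, 3.4]. The formula for the action of $S(\omega)$ is due to [KV3, (2.3.4)]. Applying residue duality to determinant lines is familiar from the theory of Pfaffians [BD2]. We prove all that we use of these.

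**(0.5)** One convention has to be made explicit. To obtain graded vertex algebras, objects on a curve must be equivariant under translations and dilations of a local coordinate. An invariance condition is implicit in [KV4]; we state it in Definition 2.2.1. Remark 3.5.2 shows that the equivalence fails if the condition is dropped, and also if it is imposed for all vector fields.

## 1. Delta functions on ind-schemes.

### (1.1) Standard ind-schemes

We work over $\mathbb C$. Let $R$ be an algebra of finite type. In this section, schemes, products and tangent spaces are relative to $R$. Call an ind-scheme $Y$ *standard* if it has a presentation
$$Y=Z\times\operatorname{Spf}R[[y_1,y_2,\dots]],\qquad Z=Z_0\times\operatorname{Spec}R[x_1,x_2,\dots],\tag{1.1.1}$$
with $Z_0$ smooth and affine, and with at most countably many variables. The formal spectrum is the union of the finite schemes $D^\nu=\operatorname{Spec}R[y]/(y_j^{\nu_j+1})$, where almost all $\nu_j$ are zero. Put
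$$Z_n=Z_0\times\operatorname{Spec}R[x_1,\dots,x_n],\quad Y^\nu=Z\times D^\nu,\quad Y^\nu_n=Z_n\times D^\nu,\quad A=\mathcal O(Z).$$
Thus $\mathcal O(Y)=\prod_\alpha Ay^\alpha$. Standard open subsets form a basis of the topology of $Y$.

The tangent module of $Y$ at a $B$-point is a Tate $B$-module. A *lattice* in it will mean a coprojective lattice [D, 3.2]. Explicitly, this is the preimage of a finitely generated direct summand of the tangent module of $Z_n\times\operatorname{Spf}R[[y]]$, for some $n$. Two lattices have the relative determinant
$$(L|L')=\det(L/L'')\otimes\det(L'/L'')^{-1},$$
where $L''$ is any lattice contained in both. Determinants are graded lines and obey the Koszul sign rule.

The determinantal gerbe $\mathcal Det_Y$ is the stack generated by the families of lattices over open subsets of $Y$. A morphism $L\to L'$ is an invertible section of $(L'|L)$. The symbol $(E|E')$ extends to all objects of the gerbe. A presentation (1.1.1) gives the lattice $E_0$ tangent to the factor $Z$.

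### (1.2) The module of delta functions

We quote the following facts from [H, Ch. III] and [Co, Ch. 2-3]. A flat local complete intersection (l.c.i.) $P$ of finite type over $R$ has a dualizing line bundle $\omega_P$, compatible with base change and products. For a smooth map $P'\to P$ one has $\omega_{P'}=\omega_P\otimes\det\Omega^1_{P'/P}$. For a finite map $P\to P'$ between such schemes of equal relative dimension one has $\omega_P=\mathcal Hom(\mathcal O_P,\omega_{P'})$. These identifications are transitive and commute with one another.

**(1.2.1) Definition.** A *model* of a scheme $W$ is a map $W\to P$ isomorphic to a projection $P\times\mathbb A\to P$, where $P$ is an affine flat l.c.i. and $\mathbb A$ is an affine space of at most countable dimension. A closed subscheme $W\subset Y$ is *admissible* if it has a model and is cut out in some $Y^\nu$ by finitely many nilpotent functions.

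For instance, each $Y^\nu$ is admissible.

**(1.2.2) Lemma.** *Admissibility does not depend on the presentation. The models of an admissible $W$ form a filtering projective system with smooth transition maps. Each $\Theta_{W/P}$ is a lattice in $\Theta_Y|_W$.*

*Proof:* Let $W\subset Y^\nu$, and let $\widetilde Y^\mu$ be the subschemes given by a second presentation. We have $Y^\nu\subset\widetilde Y^\mu\subset Y^{\nu'}$ for suitable $\mu,\nu'$. Finitely many nilpotent functions cut out $W$ in $Y^{\nu'}$, hence in $\widetilde Y^\mu$.

For large $n$, the scheme $W$ is the preimage of a closed subscheme $W_n\subset Y_n^\nu$, and a given model $W\to P$ factors uniquely through $W_n$. Since $W\to W_n$ has a section, $W_n\to P$ inherits the infinitesimal lifting property from $W\to P$. So it is smooth. The same argument applies to any map between models. Thus the $W_n$ with $n$ large are models, and they dominate all others. Finally, $\Theta_{W/P}$ is the preimage of the subbundle $\Theta_{W_n/P}$. ∎

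For an object $E$ of $\mathcal Det_Y$ and an admissible $W$, put
$$\Gamma_W(E)=H^0\bigl(W,\ \omega_P|_W\otimes(E|\Theta_{W/P})\bigr).$$
Passing to a model $P'\to P$ multiplies the first factor by $\det\Omega^1_{P'/P}$ and the second by its inverse. So $\Gamma_W(E)$ is canonically independent of $P$.

If $W\subset W'$, choose models $P\subset P'$ with $W=W'\times_{P'}P$, for instance $W_n\subset W'_n$. The inclusion $\omega_P\subset\omega_{P'}$ gives $\Gamma_W(E)\subset\Gamma_{W'}(E)$. It commutes with smooth pull-back, so it does not depend on the choice. Define
$$\Gamma(E)=\varinjlim_W\Gamma_W(E).$$

If $E$ is a lattice, then over $Y^\nu$ it is the preimage of a vector bundle $E_n$ on $Y^\nu_n$ for large $n$, and
$$\Gamma(E)=\varinjlim_{\nu,n}H^0(Y^\nu_n,\ \omega_{Y^\nu_n}\otimes\det E_n).$$
Here $\omega_{Y_n^\nu}$ is the part of the $\mathcal D$-module direct image of $\omega_{Z_n}$ killed by the ideal of $Y_n^\nu$. So $\Gamma(E)$ is the space of sections of the delta module used in [KV4, (1.8), (3.4)].

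**(1.2.3) Proposition.** *(a) The discrete $\mathcal O(Y)$-module $\Gamma(E)$ is functorial for isomorphisms of pairs $(Y,E)$, and commutes with base change and products. Also $\Gamma(E')=\Gamma(E)\otimes(E'|E)$.*

*(b) We have $\Gamma(E_0)=\operatorname{Hom}^{cont}_A(\mathcal O(Y),A)$, equivariantly for automorphisms of the two factors of $Y$.*

*Proof:* (a) The definition involves no presentation. Base change and products take models to models, and cofinal families of admissible subschemes to cofinal families. They commute with both factors in $\Gamma_W(E)$ and with the transition maps. The last formula is immediate.

(b) Take $W=Z\times D$ with $D$ a finite flat l.c.i., and take $P=Q\times D$ with $Q$ a smooth model of $Z$. Then $(E_0|\Theta_{W/P})=\omega_Q^{-1}$, whence
$$\Gamma_W(E_0)=A\otimes_R\operatorname{Hom}_R(\mathcal O(D),R)=\operatorname{Hom}_A(\mathcal O(W),A).$$
This is natural in $Z$ and $D$. Pass to the limit. ∎

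In particular $\Gamma(E)$ localizes to an $R$-flat sheaf. So it is defined on any ind-scheme covered by standard ones.

### (1.3) Duality

Now fix the subscheme $Z$. An object $E$ is *normalized* if it is given an isomorphism $E|_Z\simeq\Theta_Z$. Then $\Gamma_Z(E)=A$, and we write $\delta$ for the element $1$ of this submodule.

On a standard $Y$, every normalized object is isomorphic to $E_0$. Indeed, the generator of $(E|E_0)$ on $Z$ lifts step by step along a cofinal sequence of the affine schemes $Y^\nu$. In (1.2.3)(b), the element $\delta$ is restriction to $Z$.

**(1.3.1) Proposition.** *Let $E,E'$ be normalized objects on a standard $Y$. Multiplication $s\mapsto\Gamma(s)$ is a bijection*
$$H^0\bigl(Y,(E'|E)\bigr)\longrightarrow\operatorname{Hom}_{\mathcal O(Y)}\bigl(\Gamma(E),\Gamma(E')\bigr).$$
*If $\Gamma(s)\delta=\delta$, then $s=1$ on $Z$ and $s$ is invertible.*

*Proof:* We may assume $E=E'=E_0$. The $A$-module $\Gamma(E_0)$ is free, with basis dual to the monomials $y^\alpha$. So its $A$-dual is $\mathcal O(Y)$. Given an $\mathcal O(Y)$-linear map $T$, there is therefore a unique $s\in\mathcal O(Y)$ with $(T\mu)(1)=\mu(s)$ for all $\mu$. For $f\in\mathcal O(Y)$ we get
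$$(T\mu)(f)=T(f\mu)(1)=\mu(fs)=(s\mu)(f).$$
Thus $T=\Gamma(s)$. The last assertion holds because $s\delta=(s|_Z)\delta$ and the $Y^\nu$ are nilpotent thickenings of $Z$. ∎

**(1.3.2) The filtration.** Let $\mathfrak m$ be the ideal of $Z$ and $\mathcal N$ its normal bundle. For normalized $E$, let $F_k\subset\Gamma(E)$ be the submodule killed by $\mathfrak m^{k+1}$. Thus $F_0=A\delta$. By (1.2.3)(b), the multiplication pairing
$$\mathfrak m^k/\mathfrak m^{k+1}\otimes F_k/F_{k-1}\to A\delta,$$
taken with the sign $(-1)^k$, identifies $\operatorname{gr}\Gamma(E)$ with $\operatorname{Sym}\mathcal N$. Every $\mathcal O(Y)$-linear map fixing $\delta$ is therefore filtered and induces the identity of $\operatorname{Sym}\mathcal N$.

## 2. Factorization and vertex operators.

### (2.1) Reminder on formal loops

Let $X$ be a smooth scheme of finite type, $C$ a smooth curve, and $I$ a nonempty finite set. For $c\in C^I(B)$, let $\widehat{\mathcal O}_c$ be the ring of functions on the formal neighborhood of the union of the graphs of the $c_i$. Let $\mathcal K_c$ be the ring obtained by allowing poles along these graphs.

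For affine $U$, a $B$-point of $\mathcal L^0_IU$ over $c$ is a homomorphism $\mathcal O(U)\to\widehat{\mathcal O}_c$. A $B$-point $\gamma$ of $\mathcal L_IU$ is a homomorphism $\mathcal O(U)\to\mathcal K_c$, written $f\mapsto f(\gamma)$, which has no poles modulo some nilpotent ideal of $B$. These functors globalize to $\mathcal L^0_IX\subset\mathcal L_IX\to C^I$; see [KV1], [KV5]. Using power series and Laurent series in one variable instead, one gets $\mathcal L^0X\subset\mathcal LX$.

The factorization structure comes from two properties.

**(i)** The rings $\widehat{\mathcal O}_c$ and $\mathcal K_c$ depend only on the set-theoretic union of the graphs. This gives an integrable connection on $\mathcal L_IX$. It also identifies the restriction of $\mathcal L_IX$ to a diagonal $C^J\subset C^I$ with $\mathcal L_JX$.

**(ii)** If $c=(c',c'')$ and the graphs of $c'$ miss those of $c''$, then $\mathcal K_c=\mathcal K_{c'}\times\mathcal K_{c''}$, and likewise for $\widehat{\mathcal O}$. Over this locus $\mathcal L_IX=\mathcal L_{I'}X\times\mathcal L_{I''}X$.

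Given an open covering $(U_a)$ of $X$, the ind-scheme $\mathcal L_IX$ is covered by the open sets
$$\prod_k\mathcal L_{I_k}U_{a(k)},\qquad I=\coprod_kI_k,\tag{2.1.1}$$
each taken over the locus where points of different blocks are distinct.

A *chart* is an affine open $U\subset X$ with an étale map $\varphi=(b^1,\dots,b^N):U\to\mathbb A^N$. Near a point of $C^I$, choose a function $t$ on an open part of $C$ which is étale at the $c_i$ and separates the distinct ones. Put $t_i=t(c_i)$ and $q=\prod(t-t_i)$. Over a small affine neighborhood $\operatorname{Spec}R$ of the point, $\mathcal K$ has the topological basis $t^kq^n$, where $0\le k<|I|$ and $n\in\mathbb Z$. Let $y_j$ be the coefficients of the $b^i(\gamma)$ with $n<0$, and let $x_j$ be those with $n>0$.

Since $\varphi$ is étale, lifting a loop from $\mathbb A^N$ to $U$ amounts to lifting it modulo $(y)$. Lifting an arc amounts to lifting it modulo $q$. This gives a presentation (1.1.1) of $\mathcal L_IU$, in which $Z=\mathcal L_I^0U$ and $Z_0$ is the smooth affine scheme of maps $\operatorname{Spec}R[t]/(q)\to U$. By (2.1.1), $\mathcal L_IX$ is covered by standard ind-schemes.

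The chart identifies the tangent module with $\mathcal K^N$. Put
$$E_\varphi=\widehat{\mathcal O}^N\subset\mathcal K^N.$$
This is the lattice $E_0$ of our presentation. Unlike the presentation itself, it is independent of $t$ and compatible with (i) and (ii).

For $\xi\in\mathcal K^N$, translation by $\varepsilon\xi$ is an automorphism of $(\mathcal L_IU,E_\varphi)$ over $R[\varepsilon]/(\varepsilon^2)$. By (1.2.3)(a) it lifts the vector field $\partial_\xi$ to an operator on $\Gamma(E_\varphi)$. These operators are compatible with (i), and under (ii) we have $\partial_\xi=\partial_{\xi'}\otimes1+1\otimes\partial_{\xi''}$.

A translation acts separately on the two factors of the presentation. So in (1.2.3)(b) the operator is $\mu\mapsto\partial_\xi\circ\mu-\mu\circ\partial_\xi$. Hence the $\partial_\xi$ commute with one another, and for any function $G$ we have
$$[\partial_\xi,G]=\partial_\xi G,\qquad\partial_\xi\delta=0\ \text{ for }\xi\in\widehat{\mathcal O}^N,\qquad\Gamma(E_\varphi)=\bigoplus_\alpha\partial_y^\alpha A\delta.\tag{2.1.2}$$

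### (2.2) Factorizing objects

**(2.2.1) Definition.** (a) A *factorizing object* over an open $U\subset X$ is a family of normalized objects $E_I$ of the relative determinantal gerbes of $\mathcal L_IU\to C^I$, with lifts of the identifications (i) and (ii). Thus it has integrable connections, isomorphisms along diagonals, and isomorphisms with external products off diagonals. These must be transitive, associative, commutative, and compatible with each other and with the normalizations. Morphisms preserve all the data. An object is *locally trivial* if, locally on $U$, it is isomorphic to some $E_\varphi$.

(b) Suppose that $C$ is connected and has an étale coordinate $t$. A vector field on $C$ is an infinitesimal automorphism, so it acts on all $\mathcal L_IU$, preserving the lattices $E_\varphi$. A *homogeneous* object is a factorizing object with lifts of the actions of $\partial_t$ and $t\partial_t$ which, together with these lifts, is locally isomorphic to some $E_\varphi$. Homogeneous morphisms are those commuting with the lifts. We denote the resulting fibered category over $X$ by $\mathcal Det^{lt}_{\mathcal LX,fact}$.

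Part (a) is the definition of [KV4, (2.7.3), (3.4)]. No higher coherence data are needed here, because (i) and (ii) act on the lattices themselves, by pull-back and direct sum.

A morphism $E_\varphi\to E_\psi$ is a family of sections $s_I$ of $(E_\psi|E_\varphi)$ which equal $1$ on arcs, are compatible with (i), and are multiplicative under (ii). It is homogeneous when the $s_I$ are invariant under $\partial_t$ and $t\partial_t$.

**(2.2.2) Lemma.** *$\mathcal Det^{lt}_{\mathcal LX,fact}$ is a stack.*

*Proof:* Let objects $E^a$ over a covering $(U_a)$ be given, with a descent datum. On the open set (2.1.1) take $\boxtimes_kE^{a(k)}_{I_k}$. The intersection of two such sets has the same form, for the common refinement of the partitions and the sets $U_a\cap U_{a'}$. There, factorization and the descent datum identify the two objects. Since the descent datum is factorizing, the cocycle condition on a triple intersection reduces to its own cocycle condition in each block. So the objects glue. Morphisms, structure isomorphisms and lifts of vector fields glue over the same open sets. ∎

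### (2.3) The factorization algebra

A factorization algebra [BD1, 3.4] is a family of torsion-free quasi-coherent sheaves $M_I$ on $C^I$, with compatible connections and isomorphisms of types (i) and (ii), and with a unit. The unit is a horizontal section $1$ of $M=M_{\{1\}}$ such that each $1\boxtimes m$ extends across the diagonal of $C^2$ and restricts there to $m$. A sheaf of factorization algebras on $X$ is a presheaf of them whose component $M$ is a sheaf.

Let $C$ be arbitrary, and let $E$ be a locally trivial factorizing object over $U$. Define $M_I$ to be the direct image of $\Gamma(E_I)$ under $\mathcal L_IU\to C^I$. It is computed as a Čech kernel from finitely many standard open sets. So it is quasi-coherent and torsion-free, and its formation commutes with flat base change and external products. By (1.2.3)(a), the $M_I$ inherit connections and the isomorphisms (ii).

**(2.3.1) Lemma.** *Let $I=\{0\}\sqcup J$, and let $m$ be a local section of $M_J$. Then $\delta\boxtimes m$ extends to a section of $M_I$, whose restriction to each diagonal $c_0=c_j$ is $m$. If $E=E_\varphi$, the extension agrees with $m$, via (i), on every infinitesimal neighborhood of this diagonal.*

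*Proof:* First let $E=E_\varphi$. By (2.1.2) we may take $m=\partial_{\xi_1}\cdots\partial_{\xi_r}a\delta$, where $a$ is a function on $\mathcal L^0_JU$ and the $\xi_l$ are rational in $t$ with poles only at the $t_j$, $j\in J$. The same expression defines a section of $M_I$, if we pull back $a$ by restriction of arcs. Where $c_0$ differs from all $c_j$, the $\xi_l$ are regular at $c_0$ and kill $\delta$ in that factor. So this section equals $\delta\boxtimes m$ there. On an infinitesimal neighborhood of $c_0=c_j$, the identification (i) turns the expression back into $m$.

In general the extension is unique, so the question is local on $\mathcal L_IU$. We may work on a set (2.1.1) formed from charts over which $E$ is trivial. There $m$ is locally a combination of external products, and only the block containing $0$ matters. ∎

**(2.3.2) Proposition.** *The $M_I$ form a factorization algebra with unit $\delta$, compatibly with restriction in $U$.*

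*Proof:* It remains to treat the diagonals. Each is a composite of diagonals of codimension one. Let $z$ be a local equation of $c_0=c_j$. Base change and flatness give an exact sequence of sheaves
$$0\to\Gamma(E_I)\xrightarrow{\ z\ }\Gamma(E_I)\to\Gamma(E_J)\to0.$$
So $M_I/zM_I\to M_J$ is injective, and it is surjective by Lemma 2.3.1. The same lemma gives the unit axiom. The compatibilities are those of $E$, carried over by (1.2.3)(a). ∎

### (2.4) Vertex operators

Let $t$ be a coordinate on an open part of $C$, and put $z=t_1-t_2$. By (2.3.2), the map $m\mapsto\delta\boxtimes m$ identifies $M[[z]]$ with the completion of $M_{\{1,2\}}$ along the diagonal. Thus every section of $M\boxtimes M$ with poles on the diagonal has an *expansion* in $M((z))$. The section lies in $M_{\{1,2\}}$ exactly when its expansion has no pole. In that case its restriction to the diagonal is the constant term. Write $Y(u,z)v$ for the expansion of $u\boxtimes v$.

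Take $E=E_\varphi$. Expanding loops in $w=t-t(c)$ gives $\mathcal L_{\{1\}}U=\mathcal LU\times C$ and $M=V_\varphi\otimes\mathcal O_C$. For $f\in\mathcal O(U)$, define functions $f_n$ on $\mathcal LU$ by $f(\gamma)=\sum f_nw^n$. Put $a^i_n=\partial/\partial b^i_{-n}$. By (2.1.2),
$$V_\varphi=\mathbb C[a^i_n;\ n>0]\otimes\mathcal O(\mathcal L^0U)\,\delta.$$
This space is graded by $\deg a^i_n=\deg f_n=n$, and it carries the fields
$$f(z)=\sum f_nz^n,\qquad a^i(z)=\sum a^i_nz^{n-1}.$$

Let $\Phi(z)=\sum\Phi_{(k)}z^{-k-1}$ be any of these fields. Let $\Phi_+$ and $\Phi_-$ be its parts with $k<0$ and $k\ge0$, and put $\partial_z^{(n)}=\partial_z^n/n!$. The vertex algebra $\mathcal O^{ch}_{U,\varphi}(U)$ of [MSV] is the space $V_\varphi$ with vacuum $\delta$. Its vertex operators are determined by $Y(\delta,z)=\mathrm{Id}$ and the normal ordering rule
$$Y(\Phi_{(-n-1)}u,z)=\partial_z^{(n)}\Phi_+(z)\,Y(u,z)+Y(u,z)\,\partial_z^{(n)}\Phi_-(z),\qquad n\ge0.\tag{2.4.1}$$

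**(2.4.2) Proposition.** *For $u,v\in V_\varphi$, the expansions $Y(u,z)v$ are given by the vertex operators of $\mathcal O^{ch}_{U,\varphi}$. In particular $Y(f_0\delta,z)=\sum f_nz^n$.*

*Proof:* We have $Y(\delta,z)=\mathrm{Id}$ by definition, so it suffices to prove (2.4.1). For $h\in\mathcal K$, define an operator $\Phi[h]$ on $M_I$. If $\Phi=f$, it is multiplication by the sum of the residues of $hf(\gamma)\,dt$. If $\Phi=a^i$, it is $\partial_{he_i}$, where $e_i$ is the $i$-th basis vector. These operators are compatible with (i) and additive under (ii). At a single point, $\Phi[w^k]=\Phi_{(k)}$.

On $C^2$ take $h=(t-t_1)^{-n-1}=(w-z)^{-n-1}$, where $w=t-t_2$. Additivity gives
$$(\Phi_{(-n-1)}u)\boxtimes v=\Phi[h](u\boxtimes v)-u\boxtimes\Phi[h]v.$$
By the last assertion of Lemma 2.3.1, the first $\Phi[h]$ acts on $M((z))$ through the expansion of $h$ in powers of $z$. The second acts through the expansion of $h$ in powers of $w$. These two expansions are
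$$\partial_z^{(n)}\sum_{k<0}w^kz^{-k-1}\qquad\text{and}\qquad-\partial_z^{(n)}\sum_{k\ge0}w^kz^{-k-1}.$$
Substituting them gives (2.4.1). ∎

**(2.4.3)** The vector fields $\partial_t$ and $t\partial_t$ act on $V_\varphi\otimes\mathcal O_C$ as $1\otimes\partial_t$ and $1\otimes t\partial_t-\deg\otimes1$. Indeed, both kill $\delta$, translations preserve $w$, and dilations rescale it.

For a homogeneous object $E$, let $V_E$ be the sheaf on $X$ of $\partial_t$-invariant sections of $M$. By local triviality, it maps isomorphically to the fiber of $M$ at any closed point of $C$, and it is graded by the action of $-t\partial_t$. By (2.4.2), the expansions make it a sheaf of graded vertex algebras, locally isomorphic to $\mathcal O^{ch}_{U,\varphi}$.

## 3. The gerbe of chiral differential operators.

### (3.1) Reminder on CDO

Let $\mathcal N$ be the normal bundle of $\mathcal L^0X$ in $\mathcal LX$. The derivation $d/dw$ makes $\operatorname{Sym}\mathcal N$ a sheaf of commutative graded vertex algebras on $X$. Following [KV4, (3.3.2)], a *sheaf of CDO* is a sheaf of filtered graded vertex algebras $V$ with an isomorphism $\operatorname{gr}V\simeq\operatorname{Sym}\mathcal N$. Morphisms must induce the identity of $\operatorname{Sym}\mathcal N$.

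On $V_\varphi$, the filtration (1.3.2) counts the factors $a^i_n$. The symbol of $a^i_n\delta$ is the normal vector $\partial/\partial b^i_{-n}$. The terms $\Phi_-$ in (2.4.1) disappear on passing to $\operatorname{gr}V_\varphi$, which leaves the commutative vertex algebra $\operatorname{Sym}\mathcal N$. This is the usual CDO structure on $\mathcal O^{ch}_{U,\varphi}$.

Let $\mathcal{CDO}^{lt}_X$ be the stack of CDO locally isomorphic to these. By (1.3.2) and (2.4.3), $E\mapsto V_E$ is a functor $\mathcal Det^{lt}_{\mathcal LX,fact}\to\mathcal{CDO}^{lt}_X$.

### (3.2) Full faithfulness

Let $\varphi,\psi$ be two charts on the same affine $U$, and let $M^\varphi,M^\psi$ be their factorization algebras.

**(3.2.1) Proposition.** *For any curve $C$, the map $s\mapsto\Gamma(s)$ is a bijection from morphisms $E_\varphi\to E_\psi$ to those morphisms of factorization algebras $T:M^\varphi\to M^\psi$ for which $T_{\{1\}}$ is the identity on $F_0$. If $C$ has a coordinate, then $s$ is homogeneous exactly when $\Gamma(s)$ commutes with $\partial_t$ and $t\partial_t$.*

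*Proof:* By (1.2.3)(a), each $\Gamma(s)$ is such a morphism. Conversely, let $T$ be given, and choose a local coordinate on $C$. The map $T_{\{1\}}$ respects expansions and fixes $f_0\delta$ for all $f\in\mathcal O(U)$. By (2.4.2) it commutes with all $f_n$.

The $f_n$ generate the ring of each thickening $(\mathcal LU)^\nu$, because they include the nilpotent variables $y$ and generate $\mathcal O(\mathcal L^0U)$ modulo these. The modules are discrete, so $T_{\{1\}}$ is linear over $\mathcal O(\mathcal L_{\{1\}}U)$.

Off the diagonals, $T_I=T_{\{1\}}^{\boxtimes I}$. Since there is no torsion, $T_I$ is linear over $\mathcal O(\mathcal L_IU)$ and fixes $\delta$ everywhere. By (1.3.1), $T_I=\Gamma(s_I)$ for a unique $s_I$, which is invertible and equals $1$ on arcs.

Each remaining condition on $(s_I)$, including homogeneity, is locally an equality of two sections over a standard ind-scheme. By (1.2.3)(a) and the uniqueness in (1.3.1), it is equivalent to the corresponding condition on $(T_I)$. ∎

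From here to the end of (3.4), the curve $C$ is connected and has a coordinate $t$.

**(3.2.2) Lemma.** *Morphisms $M^\varphi\to M^\psi$ commuting with $\partial_t$ and $t\partial_t$ correspond bijectively to morphisms of graded vertex algebras $V_\varphi\to V_\psi$.*

*Proof:* A morphism of the first kind is determined by $T_{\{1\}}$. By (2.4.3), $T_{\{1\}}=T\otimes1$ with $T$ a morphism of graded vertex algebras.

Conversely, given $T$, put $T_I=(T\otimes1)^{\boxtimes I}$ off the diagonals. For $|I|=2$ this map respects expansions. So it extends across the diagonal and restricts there to $T\otimes1$. By Lemma 2.3.1, the connection on $M$ compares the two maps $m\mapsto m\boxtimes\delta$ and $m\mapsto\delta\boxtimes m$. Both commute with $T$, so $T\otimes1$ is horizontal.

For general $I$, factorization extends $T_I$ to the locus where at most one pair of points coincides. The complement has codimension at least two. Since $M^\psi_I$ is flat over the smooth variety $C^I$, its sections extend across such a subset. Hence $T_I$ extends everywhere.

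Each required identity holds on a dense open subset of its base; for diagonals of codimension one, use the case $|I|=2$. By torsion-freeness it holds everywhere. ∎

**(3.2.3) Corollary.** *The functor $E\mapsto V_E$ is fully faithful.*

*Proof:* The question is local, so take $E_\varphi$ and $E_\psi$. By (3.2.2) and (3.2.1), a morphism of CDO is given on each affine $U'\subset U$ by a unique homogeneous morphism $s_{U'}$. Since $V_\varphi(U)$ generates $V_\varphi(U')$ over $\mathcal O(\mathcal LU')$, each $s_{U'}$ is the restriction of $s_U$. ∎

### (3.3) The lien

Work in a chart, and let a prime denote the derivative of a series. To a matrix $(\omega_{ij})$ of functions on $U$ attach the 1-form on $\mathcal LU$
$$\tau_\omega(\xi)=\operatorname{Res}\sum\omega_{ij}(\gamma)\,\xi^i\,(b^j)'\,dw.$$
For constant vector fields $\xi,\zeta\in\mathbb C((w))^N$, integration by parts gives
$$d\tau_\omega(\xi,\zeta)=\operatorname{Res}\sum_i\zeta^i\Bigl[\sum_j(\omega_{ij}+\omega_{ji})(\xi^j)'+\sum_{j,k}(\partial_k\omega_{ij}-\partial_i\omega_{kj}+\partial_j\omega_{ki})\,\xi^k(b^j)'\Bigr]dw.\tag{3.3.1}$$
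Evaluate this on an arc, with $\zeta=e_i/w$ and $\xi$ regular. The values $\gamma(0)$, $b'(0)$, $\xi(0)$, $\xi'(0)$ are arbitrary. So $\tau_\omega$ is closed if and only if the matrix is skew and $\omega=\frac12\sum\omega_{ij}\,db^i\wedge db^j$ is closed.

Suppose this holds. The pull-back of $\tau_\omega$ to $\mathcal L^0U$ is zero. So the formal Poincaré lemma in the variables $y$ gives a unique function $G$ vanishing on arcs with $dG=\tau_\omega$. The symplectic action map of [KV3, (1.4)] is $S(\omega)=e^G$. Like $\tau_\omega$, it is independent of the chart and invariant under reparametrizations of loops.

**(3.3.2) Proposition.** *The automorphisms of the CDO $V_\varphi$ are exactly the multiplications by $S(\omega)$, each for a unique $\omega\in\Omega^{2,cl}(U)$. This automorphism fixes the fields $f(z)$ and acts by*
$$a^i(z)\longmapsto a^i(z)-\sum_j\omega_{ij}(z)\,b^j(z)'.\tag{3.3.3}$$

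Formula (3.3.3) is the action of closed 2-forms by which [GMS1] identifies the lien of CDO.

*Proof:* By (3.2.3), an automorphism is multiplication by $e^G$, with $G$ vanishing on arcs. It changes $a^i_1\delta$ by an element of $F_0$ of degree one. This element is $-\sum_j(\omega_{ij})_0b_1^j\delta$ for unique functions $\omega_{ij}$. Taking vertex operators gives (3.3.3). Since $e^G\partial_\xi e^{-G}=\partial_\xi-\partial_\xi G$, formula (3.3.3) is equivalent to $dG=\tau_\omega$. So $\tau_\omega$ is closed, $\omega$ is a closed 2-form, and $e^G=S(\omega)$.

Conversely, let $T$ be multiplication by $S(\omega)$. It has degree zero, fixes $\delta$, commutes with the $f(z)$, and conjugates $a^i(z)$ as in (3.3.3). Hence
$$TY(u,z)T^{-1}=Y(Tu,z)$$
for $u=f_0\delta$ and $u=a_1^i\delta$. The elements $u$ with this property form a vertex subalgebra, which is therefore all of $V_\varphi$. By (1.3.2), $T$ is a morphism of CDO. ∎

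Let $\mathcal O^\times_{\mathcal LX,fact}$ be the sheaf on $X$ of invertible functions on $\mathcal LX$ which are invariant under $\operatorname{Der}\mathbb C[[w]]$ and extend to families of invertible functions on the $\mathcal L_IX$, compatible with (i) and multiplicative under (ii).

**(3.3.4) Corollary.** *The automorphism sheaf of every homogeneous object is $\mathcal O^\times_{\mathcal LX,fact}$, and $S:\Omega_X^{2,cl}\to\mathcal O^\times_{\mathcal LX,fact}$ is an isomorphism.*

*Proof:* By (3.2.3) and (3.3.2), the automorphisms are the $S(\omega)$. So these functions factorize, and we have seen that they are invariant.

Conversely, let $f$ be a section of $\mathcal O^\times_{\mathcal LX,fact}$. On arcs, invariance under $w\partial_w$ makes $f$ a function on $X$, and invariance under $\partial_w$ makes it locally constant. Factorization then gives $f^2=f$ on arcs. So $f=1$ there, and $f$ is a homogeneous automorphism. ∎

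### (3.4) Comparison of two charts

**(3.4.1) Proposition.** *Any two homogeneous objects are isomorphic Zariski locally on $X$.*

*Proof:* For $g:U\to GL_N$, consider the line bundles
$$\lambda(g)=\bigl(g(\gamma)\widehat{\mathcal O}^N\,\big|\,\widehat{\mathcal O}^N\bigr)$$
on the $\mathcal L_IU$. Call a family of sections *good* if it equals $1$ on arcs, respects (i) and (ii), and is invariant under $\partial_t$ and $t\partial_t$. A homogeneous isomorphism $E_\varphi\to E_\psi$ is a good section of $\lambda(g)$ for the Jacobian matrix $g=\partial\varphi/\partial\psi$.

Multiplication by $g(\gamma)$ identifies $\lambda(h)$ with $(gh\widehat{\mathcal O}^N|g\widehat{\mathcal O}^N)$. Thus $\lambda(gh)=\lambda(g)\otimes\lambda(h)$, and products of good sections are good.

Locally on $U$, the matrix $g$ is a product of a diagonal matrix and elementary ones. If $\sigma$ is the matrix of the transposition $(ij)$, then
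$$1+fe_{ij}=(\sigma+fe_{ii})\,\sigma,$$
and both factors are symmetric and invertible. So we may assume that $g$ is symmetric.

Give $\mathcal K^N$ the perfect pairing $\operatorname{Res}\sum\xi^i\zeta^i\,dt$, summed over the marked points. For lattices $L''\subset L$, the module $L''^\perp/L^\perp$ is dual to $L/L''$. This yields a canonical isomorphism
$$(L|L')\simeq(L^\perp|L'^\perp).$$
It commutes with base change and direct sums, and it is the identity when $L=L'$. Rescaling the pairing multiplies it by a power of the scalar, with exponent the relative dimension of $L$ and $L'$ up to sign.

Take $L=g\widehat{\mathcal O}^N$ and $L'=\widehat{\mathcal O}^N$. These lattices agree on arcs, so their relative dimension is zero. As $\partial_t$ and $t\partial_t$ preserve $dt$ up to a scalar, they preserve the isomorphism. Symmetry gives $L^\perp=g^{-1}\widehat{\mathcal O}^N$, while $L'^\perp=L'$. Therefore
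$$\lambda(g)\simeq\lambda(g^{-1})\simeq\lambda(g)^{-1},$$
and $\lambda(g)^{\otimes2}$ has a good section.

The ideal of arcs is topologically nilpotent. By the binomial series, this section has a unique square root equal to $1$ on arcs, over any base. Uniqueness shows that the square root is good. ∎

### (3.5) The main theorem

**(3.5.1) Theorem** (Kapranov–Vasserot). *Let $X$ be a smooth scheme of finite type and $C$ a smooth curve.*

*(a) For every locally trivial factorizing object $E$ over $X$, the direct images of the $\Gamma(E_I)$ form a sheaf of factorization algebras on $X$.*

*Now fix a closed point $x\in C$, and replace $C$ by a connected neighborhood of $x$ with a coordinate $t$.*

*(b) For every object $E$ of $\mathcal Det^{lt}_{\mathcal LX,fact}$, the fiber $V_E$ at $x$ is a sheaf of vertex algebras. The filtration (1.3.2) makes it a sheaf of CDO.*

*(c) The functor $E\mapsto V_E$ is an equivalence of gerbes*
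$$\mathcal Det^{lt}_{\mathcal LX,fact}\longrightarrow\mathcal{CDO}^{lt}_X.$$
*On liens it induces $S^{-1}:\mathcal O^\times_{\mathcal LX,fact}\to\Omega_X^{2,cl}$.*

*Proof:* Part (a) is Proposition 2.3.2. Part (b) was proved in (2.4.3) and (3.1).

For (c), the source is a stack by (2.2.2), and the functor is fully faithful by (3.2.3). It sends $E_\varphi$ to $\mathcal O^{ch}_{U,\varphi}$, so every object of the target is locally in its image. Hence it is an equivalence. Both stacks are gerbes by (3.4.1). The assertion on liens follows from (3.3.2) and (3.3.4). ∎

**(3.5.2) Remark.** In [KV4] the invariance condition enters through (2.5) and (2.6.3), where horizontal functions are treated as invariant functions on $\mathcal LX$. Two examples on $C=\mathbb A^1$ explain its form in Definition 2.2.1.

(a) Suppose no invariance is imposed, and take $X=\mathbb A^1$. The function $\exp\operatorname{Res}(b\,dt)$ is horizontal, factorizing, and equal to $1$ on arcs. It sends $a_1\delta$ to $a_1\delta-\delta$, so it gives no morphism of graded vertex algebras. In this generality, and for any curve, the statements that hold are Theorem 3.5.1(a) and Proposition 3.2.1.

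(b) Suppose invariance under all vector fields is imposed. The lien is unchanged, by (3.3.4). But on the fiber at $0$, the field $t^2\partial_t$ kills the degree one part of $F_0$ and sends $a^i_1f_0\delta$ to $\pm(\partial f/\partial b^i)_0\delta$. So it recovers the divergence operator of the chart. Charts whose Jacobian determinant is not locally constant would then give objects that are not locally isomorphic. This is the conformal anomaly of [GMS1, §9].
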